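\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\om}{\omega}
\numberwithin{equation}{section}

\begin{document}

\title[Absolute polar curvature and equisingularity]{Absolute polar curvature and equisingularity of real stratified families}
\author{Claude}
\date{Autonomous unpublished manuscript}

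\begin{abstract}
Let $(X_t)$ be a family of closed subsets of $\R^n$, definable in an o-minimal structure and partitioned into submanifolds on which no incidence condition is imposed. To each point we attach the mean total absolute curvature of the linear sections of the strata through that point. We prove that if this number is continuous along the strata, then the family is definably trivial and each $X_t$ is locally trivial along its strata. In a polynomially bounded structure, continuity is equivalent to an ``almost everywhere'' form of Whitney's condition $(b)$, and also to a topological condition. For complex algebraic sets it is equivalent to condition $(b)$ itself. This gives a real counterpart of Teissier's polar equimultiplicity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Equisingularity theory looks for numbers whose behaviour forces a family of singular sets to be trivial. For complex analytic germs, Teissier \cite{Te} proved that a stratification satisfies Whitney's conditions exactly when the multiplicities of the polar varieties are constant along the strata (see also Henry and Merle \cite{HM}). Local triviality then follows from the isotopy lemma of Thom and Mather \cite{Th,Ma}. L\^e and Teissier \cite{LT1} added a third equivalent condition, of a topological nature. For families of complex affine hypersurfaces, Tib\u{a}r \cite{Ti} showed that global polar numbers control equisingularity at infinity.

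Polar numbers can be expressed by curvature integrals \cite{La}, which also make sense for real sets. There they are no longer integers, and continuity has to replace constancy. Comte \cite{Co} and Valette \cite{Va} proved that the density is continuous along Verdier and Whitney strata respectively. Comte and Merle \cite{CM}, then Nguyen and Valette \cite{NV}, did the same for the local Lipschitz-Killing invariants. At infinity, Dutertre and Grandjean \cite{DG1} proved that the total absolute curvature of a family of smooth hypersurfaces is continuous at a value where the family is horizontally spherical. They presented this as a first step towards a real form of Tib\u{a}r's theorem, and later treated the curvature densities at infinity \cite{DG2}.

All these real results go from regularity to numbers. In the other direction, the closest result we know is due to Grandjean \cite{Gr}: for the regular levels of a function with strongly isolated singularities at infinity, continuity of the total absolute curvature implies triviality. We know of no such criterion for general singular real sets. The local invariants above cannot provide one, since they do not see a circle shrinking to its centre.

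The purpose of this paper is to prove this converse direction, for arbitrary singularities, in any dimension and codimension, at finite distance and at infinity.

\bigskip
Fix an o-minimal structure $\cM$ on the real field. Let $I$ be an open interval and let $X$ be a closed definable subset of $\R^n\times I$ with non-empty fibres $X_t$. Suppose that $X$ is partitioned into finitely many definable $C^2$ submanifolds, the strata, on each of which $t$ is a submersion. Nothing is assumed about the way the strata meet. The \emph{absolute polar curvature} at $(q,t)\in X$ is
$$
P(q,t):=\sum_{S}\ \sum_{k=1}^n\ \int_{\bG(k,n)}|K|\big((S_t\setminus\{q\})\cap(q+L)\big)\,dL ,
$$
where $S$ ranges over the strata and $|K|$ is the normalized total absolute curvature (Section \ref{section:curvature}). We prove

\smallskip\noindent
{\bf Theorem \ref{thm:main}.} {\em Consider the following conditions.
\begin{enumerate}
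\item The restriction of $P$ to each stratum is continuous.
\item The family is almost regular.
\item The family is uniformly conical.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$, and all three are equivalent if $\cM$ is polynomially bounded. Each of them implies that $t:X\to I$ is definably trivial, compatibly with the strata, and that every $X_t$ is locally trivial along its strata.}

\smallskip
Conditions (2) and (3) mean the following. Let a point $q$ move along an arc in a stratum. Take the limits of the pairs $(u,\xi)$, where $u$ is the direction from $q$ to a nearby point $x$ and $\xi$ is a unit normal at $x$. They form a set of dimension at most $n-1$, and Whitney's condition $(b)$ forces $u\perp\xi$ for all of them. \emph{Almost regularity} only asks that the exceptions form a set of dimension at most $n-2$, and likewise when $x$ goes to infinity. \emph{Uniform conicity} asks that, for almost every Euclidean metric, the conical structure at $q$ and at infinity hold with a radius which is uniform along the arc.

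Applied to a constant family, the theorem gives local triviality of a single stratified set along strata of any dimension. For a complex algebraic stratification, the three conditions are equivalent to Whitney regularity (Proposition \ref{prop:complex}). Over the reals they are strictly weaker. They do not even imply Whitney's condition $(a)$, hence not Bekka's condition $(c)$ \cite{Be} either (Example \ref{ex:wrinkle}). The classical isotopy lemmas, and their definable version \cite{Sh1}, are therefore not available, and the main task is to prove an isotopy lemma for almost regular families (Theorem \ref{thm:isotopy}). We do this by induction on $n$, slicing by generic ellipsoids. The key point is that enough regularity passes to these slices (Lemma \ref{lem:slice}).

Several ingredients have earlier sources. The pairs $(u,\xi)$ are a real form of the normal-conormal construction of L\^e and Teissier \cite{LT2}. Small sets of limiting normals were used for generic real sections by Navarro Aznar and Trotman \cite{NT}. Transversality to the levels of a distance function goes back to Thom and Milnor. We also use Connelly's construction of collars \cite{Con} and Shiota's o-minimal Hauptvermutung \cite{Sh2}.

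\medskip
Section \ref{section:background} collects three lemmas of o-minimal geometry. Section \ref{section:regularity} defines the regularity conditions. Sections \ref{section:curvature} and \ref{section:comparing} relate them to the function $P$. Section \ref{section:slices} deals with slices, and Section \ref{section:main} proves the main result. Section \ref{section:special} treats complex sets and smooth hypersurfaces.

\section{Background material}\label{section:background}

Definable means definable in $\cM$. We use cell decomposition, definable choice, curve selection and Hardt's triviality theorem without further comment \cite{vdD,vdDM}. The frontier $\partial A:=\overline A\setminus A$ of a non-empty definable set has smaller dimension than $A$. We set $\dim\emptyset=-\infty$. We write $[x]:=x/|x|$, and $\bS(V)$ for the unit sphere of a vector subspace $V$ of $\R^n$. Grassmann and flag manifolds carry their invariant probability measures.

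\begin{lemma}\label{lem:C1}
Let $U$ be a non-empty definable set. Let $f_s(e)\in\R^N$ be a definable function of $e\in U$ and $0<s<s(e)$, with a limit $f_0(e)$ as $s\to0$. There is a definable $C^2$ manifold $U'\subset U$, of the same dimension as $U$, on which $f_s$ is $C^2$ for all small $s\geq 0$ and converges uniformly to $f_0$ together with its first derivatives.
\end{lemma}

\begin{proof}
By cell decomposition we may assume that $U$ is an open box, that $f$ is $C^2$ on $U\times]0,s_0[$ and that $f_0$ is $C^2$. Let $g$ be a component of $f$ or of a first derivative in $e$, with values in $[-\infty,+\infty]$. The set of limits of $g$ at $(e,0)$ is connected. It is finite for generic $e$, since the frontier of the graph of $g$ has dimension at most $\dim U$. So, over a smaller box, all these functions extend continuously to $s=0$. By the mean value theorem the limits of the derivatives are the derivatives of $f_0$.
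\end{proof}

\begin{lemma}\label{lem:box}
Given a definable family of subsets of $[0,1]^m$ and $\ve>0$, there are finitely many non-empty open boxes such that each member of measure at least $\ve$ contains one of them.
\end{lemma}

\begin{proof}
Let $N$ bound the number of components of the vertical fibres of the members, and cut $[0,1]$ into $M>4N/\ve$ equal intervals. In a member of measure at least $\ve$, the fibres of length at least $\ve/2$ lie over a set of measure at least $\ve/2$, and each of them contains one of the $M$ intervals. So for one interval $J$, the base points whose fibre contains $J$ form a set of measure at least $\ve/2M$. We conclude by induction on $m$.
\end{proof}

Let $Z$ be a definable set with a finite definable partition into \emph{strata}. The product of $Z$ with an interval inherits a partition. So does the cone over $Z$, once a stratum is specified for the vertex. An \emph{isomorphism} is a definable homeomorphism preserving the strata.

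A continuous definable function $f$ on $Z$ is \emph{trivial} over an interval $J$ if, for some $a\in J$, an isomorphism $f^{-1}(a)\times J\to f^{-1}(J)$ turns $f$ into the second projection. Trivializations over two intervals with a common point can be glued.

The level $f^{-1}(c)$ is \emph{locally collared} in $\{f\geq c\}$ if it is covered by definable open subsets $V$ with the following property. There is an isomorphism from $V\times[0,1[$ onto an open subset of $\{f\geq c\}$ which is the identity on $V\times0$ and sends $V\times]0,1[$ into $\{f>c\}$. If the same holds for $\{f\leq c\}$, the level is \emph{locally bicollared}.

We need two theorems of Shiota \cite[Theorems 2.1 and 2.2]{Sh2}.
\begin{itemize}
\item \emph{Hauptvermutung.} If two compact polyhedra, each with a finite list of compact subpolyhedra, are definably homeomorphic respecting the lists, then they are PL homeomorphic respecting the lists.
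\item \emph{Triangulation of functions.} A continuous definable function on a compact definable set becomes PL on a compact polyhedron after a definable homeomorphism. Finitely many given compact definable subsets can be made subpolyhedra at the same time.
\end{itemize}

\begin{lemma}\label{lem:collar}
Let $f:Z\to J$ be a proper continuous definable function to an open interval. If $f^{-1}(c)$ is locally bicollared, then $f$ is trivial over a neighbourhood of $c$. If this holds for all $c\in J$, then $f$ is trivial over $J$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and Hardt's theorem. For the first we treat one side. We may assume that $Z$ is compact, $c=0$ and $f\geq0$. Put $Z_0:=f^{-1}(0)$. A stratum $S$ is a Boolean combination of the compact sets $\overline S,\overline{\partial S},\overline{\partial\partial S},\dots$, of which only finitely many are non-empty. We triangulate $f$ compatibly with all these sets.

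Following \cite{Con}, attach an outer collar: $\widetilde Z:=Z\cup(Z_0\times[-1,0])$. Finitely many local collars cover $Z_0$, and they extend to open embeddings of $V_i\times[-1,1[$ in $\widetilde Z$. Let $(\lambda_i)$ be a definable partition of unity on $Z_0$ with compact supports in the $V_i$. Put $\sigma_i:=\lambda_1+\dots+\lambda_i$ and
$$
Z^i:=Z\cup\{(y,s)\in Z_0\times[-1,0]\,:\,s\geq-\sigma_i(y)\}.
$$
In the $i$-th collar, stretch $y\times[-\sigma_{i-1}(y),\frac12]$ affinely onto $y\times[-\sigma_i(y),\frac12]$. Extended by the identity, this is an isomorphism $Z^{i-1}\to Z^i$. The composite is an isomorphism $(Z,Z_0)\to(\widetilde Z,Z_0\times\{-1\})$. By the Hauptvermutung there is also a PL one. Pulling back the function equal to $s+1$ on the outer collar and to $1$ on $Z$, we get a PL function $g\geq0$ on $Z$ with $g^{-1}(0)=Z_0$, which is trivial over $[0,1[$.

Subdivide so that $f$ and $g$ are affine on the simplices and the strata are unions of open simplices. Let $b\in]0,1[$ be less than all positive values of $f$ and $g$ at the vertices. A point with $0<f\leq b$ is uniquely written, in its simplex, as $(1-\lambda)y+\lambda z$, with $y$ in the face contained in $Z_0$ and $z$ in the opposite face. Replace $\lambda$ by $\lambda f(z)/g(z)$, and keep $Z_0$ fixed. This is an isomorphism $\{f\leq b\}\to\{g\leq b\}$ which turns $f$ into $g$.
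\end{proof}

\section{Secants, normals and almost regularity}\label{section:regularity}

A \emph{stratified family in $\R^n$} is a locally closed definable set $X\subset\R^n_x\times\R_t$ with a finite partition into definable $C^1$ submanifolds, on each of which $t$ is a submersion. Strata have pure dimension but need not be connected. The unit normal bundle $N(S_t)\subset\R^n\times\bS^{n-1}$ of a fibre of a stratum is empty or of dimension $n-1$. Put
$$
\Omega:=\bS^{n-1}\times\bS^{n-1},\qquad \Gm_q(x,\xi):=([x-q],\xi)\in\Omega\quad(x\neq q).
$$
On $\Omega$, with coordinates $(u,\xi)$, we consider the function $\theta:=\la\xi,u\ra$ and the $1$-form $\alpha:=\la\xi,du\ra$.

An \emph{arc} is a continuous definable map $\gm=(q,\tau)$ from $[0,\ve[$ to a single stratum. We write $\gm(0)=(p,c)$. The arc is \emph{horizontal} if $\tau$ is constant. It is \emph{transverse} if, for some constant $A$ and all small $s>0$, we have $\tau(s)\neq c$ and $|q(s)-p|\leq A|\tau(s)-c|$.

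For a stratum $S$, let $E_0(S,\gm)$ be the set of limits of sequences
$$
\Gm_{q(s_j)}(x_j,\xi_j),\qquad s_j\to0^+,\quad (x_j,\xi_j)\in N(S_{\tau(s_j)}),\quad x_j\to p .
$$
Define $E_\infty(S,\gm)$ in the same way, with $|x_j|\to\infty$. It depends only on $S$ and $\tau$. Both sets are definable. They have dimension at most $n-1$, since they lie in the frontier of a set of dimension at most $n$ parameterized by $(s,x,\xi)$. For the same reason, $\dim E_\infty\leq n-2$ for a horizontal arc. For either set $E$, the points of
$$
E^*:=E\cap\{\theta\neq0\}
$$
are called \emph{faults}.

\begin{definition}\label{def:almost}
An arc $\gm$ is \emph{good} if $\dim E_0^*(S,\gm)\leq n-2$ for every stratum $S$, and \emph{bad} otherwise. The family is \emph{almost regular} if every arc $\gm$ is good and satisfies $\dim E_\infty^*(S,\gm)\leq n-2$ for every $S$.
\end{definition}

If the partition of $X$ is a Whitney stratification, then all the sets $E_0^*$ are empty. Indeed, by condition $(a)$ limits of tangent spaces are transverse to $\R^n\times0$, and by condition $(b)$ they contain the limits of secants. For a family of smooth hypersurfaces, emptiness of the sets $E_\infty^*$ at level $c$ is the horizontal sphericalness of \cite{DG1}.

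Let $g\in GL_n(\R)$ act on $\Omega$ by $(u,\xi)\mapsto([gu],[{}^tg^{-1}\xi])$. This action preserves $\{\theta=0\}$. A definable $C^1$ change of coordinates $(x,t)\mapsto(\Phi(x,t),t)$ transforms $E_0$ by $g=\partial_x\Phi(p,c)$. So it preserves good arcs, as well as horizontal and transverse ones.

\begin{definition}\label{def:conical}
The family is \emph{uniformly conical} if, for every arc $\gm$ and almost every positive definite symmetric matrix $Q$, there is $\ve>0$ with the following property. For $0<s<\ve$, the function $\la Q(x-q(s)),x-q(s)\ra$ on $X_{\tau(s)}$ is trivial over $]0,\ve[$ and over $]1/\ve,+\infty[$.
\end{definition}

\begin{lemma}\label{lem:wing}
Let $E$ be $E_0(S,\gm)$ or $E_\infty(S,\gm)$. Every definable subset of $E$ of dimension $n-1$ contains a $C^2$ manifold $U$ of dimension $n-1$ carrying a definable family of $C^2$ maps $(x_s,\xi_s):U\to N(S_{\tau(s)})$ such that:
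\begin{itemize}
\item $r_s:=|x_s-q(s)|$ is positive and tends uniformly to $0$, respectively $+\infty$;
\item $\psi_s:=\Gm_{q(s)}(x_s,\xi_s)$ tends in the $C^1$ sense to the inclusion of $U$ in $\Omega$.
\end{itemize}
Moreover
\begin{equation}\label{eq:wing}
\psi_s^*\alpha=-(\theta\circ\psi_s)\,d\log r_s ,
\end{equation}
and on $U$ we have $\theta\,d\alpha=d\theta\wedge\alpha$ and $\alpha\wedge d\alpha=0$.
\end{lemma}

\begin{proof}
Each point of $E$ is reached along a definable curve parameterized by $s$, and these curves can be chosen definably. Apply Lemma \ref{lem:C1} to $\psi_s$ and to $r_s$ or $1/r_s$. Since $x_s=q(s)+r_s[x_s-q(s)]$, the relation $\la\xi_s,dx_s\ra=0$ is \eqref{eq:wing}. It implies the last two identities for the pull-backs by $\psi_s$. They involve only first derivatives of $\psi_s$, so they pass to the limit.
\end{proof}

\begin{lemma}\label{lem:polybounded}
If $\cM$ is polynomially bounded, then $E\cap\{\theta=0\}$ has dimension at most $n-2$, for $E=E_0(S,\gm)$ and for $E=E_\infty(S,\gm)$.
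\end{lemma}

\begin{proof}
Otherwise take $U\subset\{\theta=0\}$ as in Lemma \ref{lem:wing}. By Miller's theorem on uniform asymptotics \cite{Mi}, we have $r_s(e)\sim a(e)s^\lambda$ with $a(e)>0$, where $s^\lambda$ is definable and $\lambda$ takes finitely many values. Shrink $U$ so that $\lambda$ is constant, and apply Lemma \ref{lem:C1} to $s^{-\lambda}r_s$. Then $d\log r_s\to d\log a$, and \eqref{eq:wing} gives $\alpha=0$ on $U$. But $\alpha$ is a contact form on the $(2n-3)$-dimensional manifold $\{\theta=0\}$, so $\dim U\leq n-2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:definable}
Suppose a stratified family depends definably on a parameter $a$. The set of pairs $(a,c)$ for which a bad horizontal arc starts at level $c$ is definable, and such arcs can be chosen definably in $(a,c)$. The same holds for transverse arcs.
\end{lemma}

\begin{proof}
Let $(p,c)$ lie in a stratum $Y$. Consider the following first order condition. There exist a stratum $S$, numbers $\eta,A>0$, a coordinate projection $\pi:\R^{2n}\to\R^{n-1}$ and a non-empty open box $B$ such that, for every $\ve>0$, some $(q,t)\in Y$ within $\ve$ of $(p,c)$ satisfies
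$$
B\subset\pi\Big(\{|\theta|\geq\eta\}\cap\Gm_q\big(N(S_t)\cap\{0<|x-q|<\ve\}\big)\Big),
$$
with $t=c$ in the horizontal case, and with $t\neq c$ and $|q-p|\leq A|t-c|$ in the transverse case.

If a bad arc of the given kind starts at $(p,c)$, the condition holds by Lemma \ref{lem:wing} and the inverse function theorem. Conversely, if it holds, a definable choice $\ve\mapsto(q,t)$ is an arc $\gm$ of that kind, and $B\subset\pi(E_0^*(S,\gm))$ by compactness.
\end{proof}

\section{Absolute polar curvature of stratified families}\label{section:curvature}

\noindent{\bf Hypothesis (H).} \emph{The set $X$ is closed in $\R^n\times I$, where $n\geq1$ and $I$ is an open interval. The fibres over $I$ are non-empty and the strata are $C^2$.}

\smallskip
We assume (H) in this section and the next. Let $Z$ be a $C^2$ submanifold of an affine space with direction $L$. We define $|K|(Z)$ as the mean, over the hyperplanes $H$ of $L$, of the number of points $x\in Z$ with $T_xZ\subset H$. Up to a constant factor this is the total absolute curvature of Chern and Lashof \cite{CL}. For a hypersurface of $\R^n$ with Gauss-Kronecker curvature $\kappa$, it equals $2\int_Z|\kappa|/{\rm vol}(\bS^{n-1})$. For a finite set it is the cardinality. Put
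$$
P_{S,k}(q,t):=\int_{\bG(k,n)}|K|\big((S_t\setminus\{q\})\cap(q+L)\big)\,dL,\qquad P:=\sum_S\sum_{k=1}^nP_{S,k}.
$$

Let $\cF_k$ be the manifold of flags $\om=(H\subset L)$ with $\dim L=k$ and $\dim H=k-1$, and let $\cF$ be the disjoint union of $\cF_1,\dots,\cF_n$. To a flag $\om$, and to a positive definite matrix $Q$, we attach the $(n-1)$-dimensional submanifolds
$$
C_\om:=\bS(L)\times\bS(H^\perp),\qquad C_Q:=\{(u,\pm[Qu])\,:\,u\in\bS^{n-1}\}
$$
of $\Omega$. The group $GL_n(\R)$ permutes the $C_\om$, and also the $C_Q$. The function $\theta$ does not vanish on $C_Q$. Put
$$
m_S(\om;q,t):=\tfrac12\,\#\{(x,\xi)\in N(S_t)\,:\,x\neq q,\ \Gm_q(x,\xi)\in C_\om\}.
$$

Say that $\om$ is \emph{generic for $(q,t)$} if, for every $S$, the space $q+L$ is transverse to $S_t\setminus\{q\}$ and a linear form on $L$ with kernel $H$ is a Morse function on the intersection. By Sard's theorem almost every flag is generic. For such a flag, $m_S$ counts the critical points of this Morse function. Their number is finite, hence uniformly bounded by o-minimality. Therefore
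\begin{equation}\label{eq:count}
P_{S,k}(q,t)=\int_{\cF_k}m_S(\om;q,t)\,d\om<+\infty .
\end{equation}
By the implicit function theorem these critical points \emph{persist}: when $(q,t)$ moves slightly and $\om$ is fixed, there is exactly one critical point near each of them.

\begin{lemma}\label{lem:avoid}
A definable subset of $\Omega$ of dimension at most $n-2$ is disjoint from $C_\om$ for almost every $\om$, and from $C_Q$ for almost every $Q$.
\end{lemma}

\begin{proof}
It suffices to check that passing through a given point $(u,\xi)$ is a condition of codimension at least $n-1$. This is clear for $Q$. For $\om\in\cF_k$, the condition $u\in L$ has codimension $n-k$. If $L\not\subset\xi^\perp$, then $H$ must be $L\cap\xi^\perp$, which imposes $k-1$ more conditions. The remaining case $u\in L\subset\xi^\perp$ also imposes $k-1$ more conditions, this time on $L$.
\end{proof}

Conversely, limit sets of dimension $n-1$ are always detected. The proof is a variant of the classical construction of a Lagrangian subspace transverse to a given one.

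\begin{lemma}\label{lem:detect}
Let $E$ be $E_0(S,\gm)$, respectively $E_\infty(S,\gm)$.

(i) If $\dim E=n-1$, there is a non-empty open set $O\subset\cF$ with the following property. For $\om\in O$ and all small $s>0$ there is $(x_s,\xi_s)\in N(S_{\tau(s)})$ with $\Gm_{q(s)}(x_s,\xi_s)\in C_\om$, and $x_s\to p$, respectively $|x_s|\to\infty$.

(ii) If $\dim E^*=n-1$, the same holds for $C_Q$, with $Q$ in a non-empty open set.
\end{lemma}

\begin{proof}
Take $U$ as in Lemma \ref{lem:wing}, contained in $\{\theta\neq0\}$ if possible and in $\{\theta=0\}$ otherwise. Transverse intersections survive $C^1$ perturbations. So it is enough to find one $C_\om$, or one $C_Q$, meeting $U$ transversally at some point $(u,\xi)$. Let $T$ be the tangent space of $U$ there, and let $W\subset u^\perp$ be its projection on the first factor. We have
$$
d\alpha\big((w,v),(w',v')\big)=\la v,w'\ra-\la v',w\ra .
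$$

Suppose first that $\theta\neq0$ on $U$. After changing the sign of the normals and making a linear change of coordinates, we may assume $\xi=u$. Then $\alpha$ vanishes at this point, so $d\alpha=0$ on $T$ by Lemma \ref{lem:wing}. Take $L:=W^\perp$ and $H:=L\cap u^\perp$. The tangent space of $C_\om$ at $(u,u)$ is $H\times W$. If $(w,v)$ lies in it and in $T$, then $w\in H\cap W=0$. Hence $v\perp W$, and so $v=0$.

Next let $Q$ fix $u$ and be $\mu$ times the identity on $u^\perp$, with $\mu>0$. The tangent space of $C_Q$ is $\{(w,\mu w):w\perp u\}$. If $T$ contains $(w,\mu w)$ and $(w',\mu'w')$ with $\mu\neq\mu'$, then $w\perp w'$. So all but at most $n-1$ values of $\mu$ give transversality. This proves (ii).

Suppose now that $\theta=0$ on $U$. Choose a point where the restriction of $\alpha$ to $U$ is non-zero, or any point if there is none. By Lemma \ref{lem:wing}, $d\alpha=0$ on $T\cap\ker\alpha$. Put
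$$
W_0:=W\cap\xi^\perp,\qquad L:=(W_0\oplus\R\xi)^\perp,\qquad H:=L\cap u^\perp .
$$
Then $C_\om$ contains $(u,\xi)$, with tangent space $H\times(W_0\oplus\R u)$. Let $(w,v)$ lie in this space and in $T$. We have $w\in H\cap W_0=0$. From $d\theta=0$ we get $v\perp u$, and from $d\alpha=0$ on $T\cap\ker\alpha$ we get $v\perp W_0$. So $v=0$.
\end{proof}

\section{Comparing curvature and regularity}\label{section:comparing}

\begin{proposition}\label{prop:curvature}
Assume (H) and let $c\in I$. The following are equivalent.

(i) The restriction of $P$ to each stratum is continuous at the points of level $c$.

(ii) The same holds for every $P_{S,k}$.

(iii) For every arc $\gm$ starting at level $c$ and every $S$, the sets $E_0(S,\gm)$ and $E_\infty(S,\gm)$ have dimension at most $n-2$.
\end{proposition}

\begin{proof}
Clearly (ii) implies (i).

\smallskip\noindent
(i)$\Rightarrow$(iii). By persistence, for every $S$ and almost every $\om$,
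$$
\liminf_{s\to0}m_S(\om;\gm(s))\geq m_S(\om;\gm(0)).
$$
Suppose $E_0(S,\gm)$ or $E_\infty(S,\gm)$ has dimension $n-1$. The points $x_s$ of Lemma \ref{lem:detect} tend to $p$ or to infinity, so they differ from the persistent ones. For this $S$ and almost every $\om\in O$, we may thus add $1$ to the right-hand side. By \eqref{eq:count} and Fatou's lemma, $\liminf P(\gm(s))$ exceeds $P(\gm(0))$ by at least the measure of $O$. This contradicts (i).

\smallskip\noindent
(iii)$\Rightarrow$(ii). Fix $S$. Let $D$ be the set of limits $(z,\xi)$ of points of $N(S_t)$, as $t\to c$, such that $z\notin S_c$. Since $t$ is a submersion on $S$, these limits are all reached with $t\neq c$. We claim that $\dim D\leq n-2$.

If not, Lemma \ref{lem:C1} gives a manifold $U\subset D$ of dimension $n-1$ and maps $(x_s,\xi_s):U\to N(S_{c\pm s})$ which converge in the $C^1$ sense to the inclusion. Shrink $U$ so that the projection $z$ is a submersion onto a manifold of some dimension $d$. As $X$ is closed, we may assume that this manifold lies in $Y_c$ for a stratum $Y\neq S$. Let $z_0$ be one of its points, $T$ its tangent space there, and $\pi$ the orthogonal projection onto $T$. Choose an arc $\gm'(s)=(q'(s),c\pm s)$ in $Y$ starting at $(z_0,c)$.

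The fibre of $U$ over $z_0$ has dimension $n-1-d$. Fix a point $(z_0,\xi)$ of it, and a small $d$-disc of $U$ through this point, transverse to the fibre. Over a fixed neighbourhood of $\pi(z_0)$ in $T$, the images of the disc by $x_s$ are graphs. They converge in the $C^1$ sense to a graph tangent to $T$ at $z_0$. Let $y_s$ be the point over $\pi(q'(s))$. Then $r:=|y_s-q'(s)|$ is positive and tends to $0$. Let $\nu\in T^\perp$ be an accumulation point of $[y_s-q'(s)]$. For $a\in T$, the point over $\pi(q'(s))+ra$ is $y_s+ra+o(r)$, and its normal tends to $\xi$. Thus $([\nu+a],\xi)\in E_0(S,\gm')$ for all $a\in T$. Letting $\xi$ vary, we get $\dim E_0(S,\gm')\geq d+(n-1-d)$. This contradicts (iii) and proves the claim.

Now let $\gm$ be any arc starting at $(p,c)$. By Lemma \ref{lem:avoid}, almost every $\om$ is generic for $(p,c)$ and such that $C_\om$ avoids
$$
E_0(S,\gm)\ \cup\ E_\infty(S,\gm)\ \cup\ \Gm_p(D\setminus\{z=p\}).
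$$
For such $\om$, the points counted by $m_S(\om;\gm(s))$ can accumulate only at points counted by $m_S(\om;\gm(0))$. By persistence,
\begin{equation}\label{eq:stable}
m_S(\om;\gm(s))=m_S(\om;\gm(0))\quad\hbox{for all small } s.
\end{equation}

Finally, suppose that the restriction of $P_{S,k}$ to a stratum is discontinuous at $(p,c)$. The integrands in \eqref{eq:count} are uniformly bounded almost everywhere. So the definable sets
$$
\Delta(q,t):=\{\om\in\cF_k\,:\,m_S(\om;q,t)\neq m_S(\om;p,c)\}
$$
have measure bounded below along some sequence in the stratum tending to $(p,c)$. By Lemma \ref{lem:box}, applied in finitely many semialgebraic charts, infinitely many of them contain a common open box. Curve selection gives an arc $\gm$ such that $\Delta(\gm(s))$ contains this box for all $s>0$. This contradicts \eqref{eq:stable}.
\end{proof}

\section{More on almost regularity: slices}\label{section:slices}

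The induction of the next section uses a weakening of almost regularity which passes to slices. Here the strata need only be $C^1$.

\begin{definition}
A stratified family is \emph{admissible at $c$} if every transverse arc starting at level $c$ is good, and only finitely many levels contain a bad horizontal arc.
\end{definition}

Admissibility is preserved by restriction to definable open subsets and by the changes of coordinates of Section \ref{section:regularity}. Let $h$ be the last coordinate of $\R^n$, $n\geq 1$, and let $e_n$ be the last basis vector. We say that $h$ is \emph{non-characteristic} if $e_n$ is not a limit of unit normals to the $S_t$ at points converging to a point of $X$. In that case $(h,t)$ is a submersion on every stratum. So $X\cap\{h=a\}$ with parameter $t$, and $X_b$ with parameter $h$, are stratified families in $\R^{n-1}$.

\begin{lemma}\label{lem:slice}
Assume that $h$ is non-characteristic.

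(i) If all horizontal arcs at level $b$ are good, then $X_b$, with parameter $h$, is admissible at every level.

(ii) If $X$ is admissible at $c$, then so is $X\cap\{h=a\}$ for all but finitely many $a$.
\end{lemma}

\begin{proof}
For $n=1$ the slices have no bad arcs, so let $n\geq2$. We start with a remark. Let $(u,\xi')$ be a fault of an arc in a slice. The normals which tend to $\xi'$ are the directions of the projections to $\R^{n-1}$ of unit normals to the $S_t$. Let $\xi$ be a limit of the latter. Since $\xi\neq\pm e_n$, the projection of $\xi$ has direction $\xi'$, and $\la\xi,u\ra\neq0$. Fix a vector $v$ with $h(v)\neq0$. Then the pair
\begin{equation}\label{eq:lift}
([u+\lambda v],\xi)
\end{equation}
determines $(u,\xi')$ and $\lambda$, and it satisfies $\theta\neq0$ for all but at most one $\lambda$. Suppose that, for an $(n-2)$-dimensional set of faults $(u,\xi')$, the set $E_0(S,\gm)$ contains the pairs \eqref{eq:lift} for infinitely many $\lambda$. It follows that $\gm$ is a bad arc of $X$.

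\smallskip\noindent
\emph{Step 1. Under the hypothesis of (i), the arcs of $X_b$ transverse to $h$ are good.}

Parameterize such an arc $q$ so that $h(q(s))=h(q(0))\pm s$. It is definable and $|q(s)-q(0)|=O(s)$, so it is $C^1$ up to $s=0$. Put $v:=-q'(0)$. Let a fault $(u,\xi')$ be reached along points $x_j\in S_b$ with $h(x_j)=h(q(s_j))$, and let $r_j:=|x_j-q(s_j)|$. For $\lambda\geq0$,
$$
x_j-q(s_j+\lambda r_j)=r_j\,(u+\lambda v+o(1)).
$$
So the pairs \eqref{eq:lift} belong to $E_0(S,\gm)$, where $\gm:=(q,b)$ is a horizontal arc of $X$. As $\gm$ is good, the remark proves Step 1.

\smallskip\noindent
\emph{Step 2. Suppose that, for all $a$ in an interval, $\gm_a=(q_a,\tau)$ is a bad arc of $X\cap\{h=a\}$, definable in $a$, with $\tau$ independent of $a$. Then some $\gm_a$ is a bad arc of $X$.}

We may assume that the same stratum $S$ makes all the $\gm_a$ bad. The pairs $(a,e)$, where $e=(u,\xi')$ is a fault of $\gm_a$ for $S\cap\{h=a\}$, form a definable set of dimension $n-1$. Choose definably points $(x_s,\xi_s)(a,e)$ of $N(S_{\tau(s)})$, with $h(x_s)=a$, along which the fault $e$ is reached. By Lemma \ref{lem:C1}, on a manifold $U$ of dimension $n-1$ they converge in the $C^1$ sense to $(q_a(0),\xi(a,e))$. The fibres of $a$ have dimension $n-2$, so we may shrink $U$ until $a$ is a submersion on it.

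Let $a_0$ be a value of $a$ on $U$, and let $v$ be the derivative of $a\mapsto q_a(0)$ at $a_0$. Then $h(v)=1$. Given $(a_0,e)\in U$, choose a $C^1$ path $(a,e(a))$ through it in $U$. Put $r:=|x_s(a_0,e)-q_{a_0}(s)|$ and $a:=a_0+\lambda r$. The convergence of the derivatives gives
$$
x_s(a,e(a))-q_{a_0}(s)=r\,(u+\lambda v+o(1)),\qquad \xi_s(a,e(a))\to\xi(a_0,e).
$$
So the pairs \eqref{eq:lift} belong to $E_0(S,\gm_{a_0})$. Since $e$ ranges over a set of dimension $n-2$, the remark proves Step 2.

\smallskip\noindent
\emph{Step 3.} Let $B$ be the set of $(a,b)$ such that $X\cap\{h=a\}$ has a bad horizontal arc at level $b$. Equivalently, $X_b$ has a bad horizontal arc at the level $h=a$. By Lemma \ref{lem:definable} the set $B$ is definable and such arcs can be chosen definably.

If all horizontal arcs of $X$ at level $b$ are good, Step 2 with $\tau\equiv b$ shows that the fibre of $B$ over $b$ is finite. With Step 1, this proves (i).

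Under the hypothesis of (ii) this applies to all but finitely many $b$, so $\dim B\leq1$. Hence the fibre of $B$ over $a$ is finite for all but finitely many $a$. Lastly, Lemma \ref{lem:definable} and Step 2 with $\tau(s)=c\pm s$ show that only finitely many slices have a bad transverse arc starting at level $c$.
\end{proof}

We shall apply this lemma to spheres. Suppose that, in an open set where $x\neq 0$, there is a constant $\delta<1$ such that
\begin{equation}\label{eq:radial}
|\la\xi,[x]\ra|\leq\delta\quad\hbox{for all } S \hbox{ and all }(x,\xi)\in N(S_t).
\end{equation}
Use as coordinates $h=|x|$ and one of two stereographic charts for $[x]$. Then $h$ is non-characteristic, so Lemma \ref{lem:slice} applies in each of the two charts.

\section{Main result}\label{section:main}

A stratified set is \emph{locally trivial along its strata} if every point of a stratum $Y$, of dimension $d$, has an open neighbourhood isomorphic to the product of $\R^d$ with the open cone over a compact set, in such a way that $Y$ corresponds to $\R^d\times\{{\rm vertex}\}$.

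\begin{theorem}\label{thm:main}
Let $X$ be a stratified family satisfying (H). Consider the following conditions.
\begin{enumerate}
\item The restriction of $P$ to each stratum is continuous.
\item The family is almost regular.
\item The family is uniformly conical.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$, and all three are equivalent if $\cM$ is polynomially bounded. Each of them implies that $t$ is trivial over $I$ and that every $X_t$ is locally trivial along its strata.
\end{theorem}

The last assertion is an isotopy lemma, which holds with less smoothness.

\begin{theorem}\label{thm:isotopy}
Let $X$ be an almost regular stratified family with $C^1$ strata, closed in $\R^n\times I$ and with non-empty fibres, in any o-minimal structure. Then $t$ is trivial over $I$, and every $X_t$ is locally trivial along its strata.
\end{theorem}

Both theorems rest on the following local statement.

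\begin{proposition}\label{prop:key}
If a stratified family is admissible at $c$, then its level $t=c$ is locally bicollared.
\end{proposition}

We first derive the two theorems from it.

\begin{proof}[Proof of Theorem \ref{thm:isotopy}]
Compactify $\R^n$ by one point and add $\{\infty\}\times I$ to $X$ as a new stratum. Then $t$ becomes proper. Near $\infty$ we use the chart $x\mapsto x/|x|^2$. Let $(\infty,\tau)$ be an arc of the new stratum. As the fibres are non-empty and $t$ is a submersion on the strata, there is an arc $\gm=(q,\tau)$ of $X$. In the chart, the set $E_0$ of $(\infty,\tau)$ is the image of $E_\infty(S,\gm)$ under $(u,\xi)\mapsto(u,\xi-2\theta u)$. This map changes $\theta$ into $-\theta$. So all arcs of the compactified family are good. By Proposition \ref{prop:key} and Lemma \ref{lem:collar}, $t$ is trivial over $I$. The trivialization preserves the strata, so it restricts to $X$.

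For the second assertion we show, by induction on $n$, that a locally closed stratified set $Z\subset\R^n$ is locally trivial along its strata if all horizontal arcs of $Z\times\R$ are good. Let $p$ lie in a stratum $Y$ of dimension $d$. If $d=0$, apply Hardt's theorem to the distance from $p$. This covers the case $n=0$.

Let $d\geq1$. The limits at $p$ of unit normals to a stratum $S\neq Y$ come from the frontier of $N(S)$. Those of $Y$ form a sphere of dimension $n-d-1$. Together they have dimension at most $n-2$. After a rotation, $h$ is therefore non-characteristic on a neighbourhood of $p$, to which we restrict. By Lemma \ref{lem:slice}(i), the set $Z$ with parameter $h$ is admissible at every level.

By Proposition \ref{prop:key}, near each of its points $Z$ is the product of an interval with a piece of a level of $h$. All levels but finitely many have only good horizontal arcs, so they are locally trivial along their strata by induction. Hence $Z$ is locally trivial outside finitely many levels. In the product structure at $p$, the points of the segment through $p$ which are close to $p$, but different from it, lie outside these levels. The germs of $Z$ at such a point and at $p$ are isomorphic. So $Z$ is locally trivial at $p$.
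\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:curvature} gives $(1)\Rightarrow(2)$. Together with Lemma \ref{lem:polybounded}, it gives the converse when $\cM$ is polynomially bounded. The last assertion will follow from Theorem \ref{thm:isotopy} once we know that $(2)\Leftrightarrow(3)$.

Assume (2) and let $\gm$ be an arc. By Lemma \ref{lem:avoid}, for almost every $Q$ the manifold $C_Q$ contains no fault of $\gm$. Since $\theta\neq0$ on $C_Q$, it is then disjoint from all the sets $E_0(S,\gm)$ and $E_\infty(S,\gm)$. Change coordinates linearly so that $Q$ is the identity. By compactness there is $\ve>0$ such that, for $0<s<\ve$, inequality \eqref{eq:radial} holds on $X_{\tau(s)}$, with origin $q(s)$, at distances in $]0,\ve[$ and in $]1/\ve,+\infty[$. By Lemma \ref{lem:slice}(i) and Proposition \ref{prop:key}, the corresponding levels of $|x-q(s)|$ are locally bicollared. Lemma \ref{lem:collar} gives (3).

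Assume (3), and suppose that some $E^*_0(S,\gm)$ or $E^*_\infty(S,\gm)$ has dimension $n-1$. Fix a sequence $s_j\to0^+$ and put $f_j(x):=\la Q(x-q(s_j)),x-q(s_j)\ra$. By Sard's theorem, for almost every $Q$ each $f_j$ is a Morse function on $S_{\tau(s_j)}\setminus\{q(s_j)\}$. Choose such a $Q$ in the open set of Lemma \ref{lem:detect}(ii), and satisfying Definition \ref{def:conical}. For large $j$, the function $f_j$ on $S_{\tau(s_j)}$ has a non-degenerate critical point $x_j$ whose value lies in an interval of triviality. The local homology at $x_j$ of $S_{\tau(s_j)}\cap\{f_j\leq f_j(x_j)\}$ is non-zero by Morse theory, and zero by triviality. This contradiction proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We argue by induction on $n$. For $n=0$ the strata are open in $\R$ and there is nothing to prove. Let $n\geq1$ and $c=0$. We construct a collar in $\{t\geq0\}$ at a point of level $0$ lying in a stratum $Y$. The other side is symmetric.

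Choose a definable $C^1$ section of $t$ in $Y$ through this point, and subtract it from $x$. The point becomes the origin $o$, and $Y$ contains the $t$-axis near $o$. The two arcs $s\mapsto(0,\pm s)$ are transverse, hence good. By Lemma \ref{lem:avoid}, some $C_Q$ is disjoint from all their sets $E_0$. After a linear change we may take $Q$ to be the identity. Then, for small $\ve$, inequality \eqref{eq:radial} holds on
$$
X':=X\cap\{0<|x|<\ve,\ |t|<\ve\}.
$$
For $t\neq0$ this follows by compactness, and for $t=0$ by continuity along the strata. We also take $\ve$ so small that $X$ is closed in $\{|x|<\ve,|t|<\ve\}$.

Apply Lemma \ref{lem:slice} to $X'$ with $h=|x|$. Then apply the induction hypothesis to the slices, and Lemma \ref{lem:collar}. We obtain two facts.
\begin{itemize}
\item[(a)] For all but finitely many $a\in]0,\ve[$, the function $t$ on $X'\cap\{|x|=a\}$ is trivial over a neighbourhood of $0$.
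\item[(b)] For all but finitely many $b\in]0,\ve[$, the function $|x|$ on $X'_b$ is trivial over $]0,\ve[$.
\end{itemize}

By Hardt's theorem for the map $(|x|,t)$ and cell decomposition of its target, there is a continuous, strictly increasing definable function $\varphi$ on some $[0,a_0[$, with $\varphi(0)=0$, such that this map is trivial over $\{0<a<a_0,\ 0<t\leq\varphi(a)\}$. For $a<a_0$, the triviality in (a) therefore extends over the whole of $[0,\varphi(a)]$.

On $X\cap\{t\geq0\}$ near $o$, consider the function
$$
\rho:=\max(\varphi(|x|),t).
$$
It vanishes only at $o$, and its small sublevel sets are compact. By Hardt's theorem, for small $b$ the set $\{\rho\leq b\}$ is isomorphic to the cone with vertex $o$ over $\Lambda:=\{\rho=b\}$. Its part in $\{t=0\}$ corresponds to the cone over $\Lambda_0:=\Lambda\cap\{t=0\}$. Choose $b=\varphi(a)$ so that $a$ satisfies (a) and $b$ satisfies (b). We have
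$$
\Lambda=\big(X\cap\{|x|=a,\ 0\leq t\leq b\}\big)\ \cup\ \big(X\cap\{|x|\leq a,\ t=b\}\big).
$$
By (a) the first piece is a cylinder over $\Lambda_0$. By (b) the second is the cone over the top of this cylinder, with vertex $o':=(0,b)\in Y$. Hence $\Lambda$ is isomorphic to the cone over $\Lambda_0$ with vertex $o'$.

It follows that $\{\rho\leq b\}$ is isomorphic to the join of $\Lambda_0$ with the segment $[o,o']$. Write its points as $\lambda z+\mu o'+(1-\lambda-\mu)o$, with $z\in\Lambda_0$. Such a point belongs to the stratum of $z$ if $\lambda>0$, and to $Y$ if $\lambda=0$. It lies in $\{t=0\}$ exactly when $\mu=0$. The open subset $\{\lambda<\frac12,\ \mu<\frac12\}$ is therefore a collar at $o$, with collar coordinate $2\mu$. This includes the case $\Lambda_0=\emptyset$, where the join is just the segment.
\end{proof}

We end this section with three examples which delimit Theorem \ref{thm:main}.

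\begin{example}\label{ex:wrinkle}
\emph{Continuity of $P$ does not imply Whitney's condition $(a)$.} Let $\beta(r):=\max(1-r^2,0)^3$ and $I:=]-\frac12,\frac12[$. Let $X_t\subset\R^3$ be the graph of
$$
f_t(x,y):=t^3\,\beta\Big(\frac{x-t}{t^3}\Big)\,\beta\Big(\frac{y}{t^2}\Big)\quad(t>0),\qquad f_t:=0\quad(t\leq0).
$$
The strata are $Y:=0\times I$ and $S:=X\setminus Y$. Faults come only from the support of $f_t$, as $t\to0^+$. There the secants tend to $(1,0,0)$ and $\partial_yf_t=O(t)$. So the faults form a set of dimension $1=n-2$. The family is semialgebraic and almost regular, hence $P$ is continuous along the strata. On the other hand $\partial_tf_t=-\beta'\big(\frac{x-t}{t^3}\big)\beta\big(\frac y{t^2}\big)+O(t^2)$ does not tend to $0$. So condition $(a)$ fails at the origin.
\end{example}

\begin{example}
\emph{The sections cannot be omitted.} Let $X_t:=(\R\times0)\cup\{(0,t)\}\subset\R^2$, with $Y_t:=\{(0,t)\}$ and $S:=X\setminus Y$. The numbers $|K|(S_t)$ and $|K|(Y_t)$ are constant, but the family is not trivial. Along $Y$, the function $P_{S,1}$ equals $1$ for $t\neq0$ and $0$ for $t=0$.
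\end{example}

\begin{example}
\emph{The implication $(2)\Rightarrow(1)$ needs polynomial boundedness.} In the spirit of the examples of \cite{TV}, let $X_t:=\{y=x^{1+t^2},\ x\geq0\}$, with $Y:=0\times\R$ and $S:=X\setminus Y$. The secant from the origin has slope $x^{t^2}$ and the tangent has slope $(1+t^2)x^{t^2}$, so there are no faults. Yet $P_{S,1}(0,t)$ equals $\frac12$ for $t\neq0$ and $0$ for $t=0$.
\end{example}

\section{The special cases of complex sets and of hypersurfaces}\label{section:special}

For a constant family $Z\times\R$, the function $P$ depends only on $q\in Z$, and the condition at infinity in Definition \ref{def:almost} always holds. Theorem \ref{thm:main} contains the following statement.

\begin{corollary}
Let a closed definable set $Z\subset\R^n$ be partitioned into finitely many definable $C^2$ submanifolds. If $P$ is continuous along each of them, then $Z$ is locally trivial along them.
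\end{corollary}

For complex sets the word ``almost'' can be dropped. So, by \cite{Te}, continuity of $P$ is there equivalent to constancy of the polar multiplicities along the connected strata of a stratification.

\begin{proposition}\label{prop:complex}
Let an algebraic set $Z\subset\C^m=\R^n$ be partitioned into finitely many smooth, pure-dimensional, Zariski locally closed subsets. Then $P$ is continuous along the strata if and only if every pair of strata satisfies Whitney's condition $(b)$.
\end{proposition}

\begin{proof}
We work in the semialgebraic structure. Condition $(b)$ implies almost regularity, hence continuity. Suppose that $(b)$ fails for $(S,Y)$ at $p\in Y$. We shall find a bad arc.

Let $\Sigma$ be the set of pairs $(x,\Pi)$, where $x\in S$ and $\Pi$ is a complex hyperplane containing $T_xS$. It has pure complex dimension $m-1$. There is a limit $(\ell_0,\Pi_0)$ of pairs $(\C(x-q),\Pi)$, with $(x,\Pi)\in\Sigma$, $q\in Y$ and $x,q\to p$, such that $\ell_0\not\subset\Pi_0$. It is reached along a smooth pointed algebraic curve $(A,0)$. This gives a morphism $q:A\to Y$ with $q(0)=p$. Let $G$ be the closure of
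$$
G':=\{(s,x,\C(x-q(s)),\Pi)\,:\,s\in A,\ (x,\Pi)\in\Sigma\}.
$$
Every component of $G$ has dimension $m$ and dominates $A$. So the fibre $G_0$ has pure dimension $m-1$. Let $F$ be a component of $G_0$ through $(p,\ell_0,\Pi_0)$.

If $F$ were not contained in $\{x=p\}$, it would lie in the closure of $G'_0$. We would then have $\ell_0\subset\Pi_0$, since condition $(b)$ always holds along a single point \cite{Wh}. Hence $F\subset\{x=p\}$.

The map $G\to A$ is open, and $G'_s$ is dense in $G_s$ for all but finitely many $s$. So every point of $F$ is a limit of points of $G'$ lying over a fixed non-constant semialgebraic arc of $A$ issuing from $0$. Let $\gm$ be the image of this arc under $q$. The pairs of $F$ with $\ell\not\subset\Pi$ form a set of real dimension $2m-2$. Each of them gives infinitely many faults of $\gm$, because the unit normals to $\Pi$ form a circle. Therefore $\dim E_0^*(S,\gm)\geq2m-1=n-1$.
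\end{proof}

We finally return to the setting of \cite{DG1}. Let $M\subset\R^n\times\R$ be a closed definable $C^2$ hypersurface with fibres $T_t$, and let $c$ be a regular value taken by $t$ on $M$. Near $c$ we take $M$ as the only stratum, so there are no faults at finite distance. If $\cM$ is polynomially bounded and the family is horizontally spherical at $c$, then Lemma \ref{lem:polybounded} and Proposition \ref{prop:curvature} with $k=n$ give back the main theorem of \cite{DG1}. In the opposite direction we have the following statement. Unlike \cite{Gr}, it uses all linear sections and makes no assumption on the singularities at infinity.

\begin{corollary}
If the function
$$
t\mapsto\sum_{k=1}^n\int_{\bG(k,n)}|K|\big((T_t\setminus\{0\})\cap L\big)\,dL
$$
is continuous at $c$, then the family $(T_t)$ is trivial over a neighbourhood of $c$.
\end{corollary}

\begin{proof}
The proof of (i)$\Rightarrow$(iii) in Proposition \ref{prop:curvature} does not use the fact that $\gm$ lies in $M$. With $q\equiv0$ and $\tau(s)=c\pm s$ it gives $\dim E_\infty\leq n-2$. The same bound always holds for horizontal arcs. So the compactified family of the proof of Theorem \ref{thm:isotopy} is admissible at $c$. We conclude by Proposition \ref{prop:key} and Lemma \ref{lem:collar}.
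\end{proof}

\end{document}
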